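\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title{Transducibility of morphic words is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take two morphic words, that is, infinite words obtained by iterating a
morphism and then applying a second one. We study the problem of deciding
whether some finite-state transducer maps the first word onto the second.
When the first word is constant, this is the HD0L periodicity problem,
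which is decidable. We prove that the general problem is undecidable, even
over two letters and even when either one of the two words is suitably
fixed. The proof uses the residue classes of linear recurrence sequences to
describe the transductions between two families of words, and ends with a
reduction from Hilbert's tenth problem.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A (sequential finite-state) {\em transducer} from an alphabet $\Sigma$ to an
alphabet $\Gamma$ is a tuple $T=(Q,q_0,\delta,\lambda)$, where $Q$ is a
finite set of states, $q_0\in Q$, $\delta:Q\times\Sigma\to Q$ and
$\lambda:Q\times\Sigma\to\Gamma^*$. Both maps extend to finite words in the
usual way. The image of an infinite word $x=x_0x_1\cdots$ is
$$T(x)=\lambda(q_0,x_0)\lambda(q_1,x_1)\cdots,\quad\text{where }
q_{n+1}=\delta(q_n,x_n).$$
For infinite words $x,y$, we say that $x$ is {\em transducible} to $y$, and
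write $x\ge y$, if $T(x)=y$ for some transducer $T$.
\end{definition}

\begin{remark}\label{rem:per}
The relation $\ge$ is a preorder, whose equivalence classes are called
{\em transducer degrees}. A word $y$ is ultimately periodic if and only if
$0^\omega\ge y$.
\end{remark}

\begin{definition}
An infinite word is {\em morphic} if it has the form
$\varphi(\sigma^\omega(a))$, where $\sigma$ and $\varphi$ are morphisms and
$\sigma$ is prolongable on the letter $a$. As an input to an algorithm, it
is given by the triple $(\sigma,\varphi,a)$. One can always arrange
effectively that $\varphi$ is letter-to-letter, see \cite{Dur}.
\end{definition}

\begin{example}\label{exa:first}
Throughout the paper we write $[n]=0^n1$, and we call this word a
{\em block} of {\em size} $n$. The words
$$x=\prod_{j\ge0}[2^j][3^j]\quad\text{and}\quad y=\prod_{j\ge0}[2^j+3^j]$$
are morphic, and erasing every other $1$ shows that $x\ge y$. Another
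transducer prints $[2]$ and then maps $[2^j][3^j]$ to
$[2\cdot2^j+3\cdot3^j]$. Thus a transducer can weight blocks, merge them,
and run a fixed number of steps ahead of its input.
\end{example}

This paper is devoted to the following question.

\begin{problem}\label{pb}
Given two morphic words $x$ and $y$, can one decide whether $x\ge y$?
\end{problem}

By Remark~\ref{rem:per}, the case $x=0^\omega$ is the HD0L periodicity
problem. J.~Honkala solved it for automatic words \cite{Hon}. J.~Bell,
E.~Charlier, A.~S.~Fraenkel and M.~Rigo solved it for the words attached to
a large class of linear and abstract numeration systems \cite{BCFR}. It was
then shown to be decidable in general by F.~Durand \cite{Dur} and by
I.~Mitrofanov \cite{Mit}.
\smallskip

Transducer degrees were introduced by J.~Endrullis, D.~Hendriks and
J.~W.~Klop \cite{EHK}, and the open problems of the subject are surveyed in
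\cite{EKSW,EKB}. Morphic words form a natural part of this hierarchy, because
an infinite image of a morphic word under a transducer is again morphic
\cite{Dek}; see \cite{BGKPV} for recent preservation theorems. Endrullis and
Hendriks point out as an open problem the lack of methods for proving that
$x\not\ge y$, notably for morphic words \cite{EH}. Partial methods exist.
Dominant eigenvalues give an obstruction for non-erasing transducers
\cite{STEM}. The work closest to ours is that of Endrullis, C.~Grabmayer,
Hendriks and H.~Zantema \cite{EGHZ}. They consider words $\prod_j 10^{f(j)}$
where $f$ tends to infinity and is ultimately periodic modulo every integer,
and they describe the degrees below such a word by means of weighted sums of
consecutive values of $f$. This description underlies the later results on
atoms and diamonds in \cite{EKKS,Kau}. To our knowledge, Problem~\ref{pb} has
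remained open. We answer it in the negative (Theorem~\ref{the:main}).
\smallskip

\noindent
{\bf Theorem.} There exist morphic words $x^*$ and $y^*$ over $\{0,1\}$ such
that both of the following problems are undecidable: given a morphic word $y$
over $\{0,1\}$, does $x^*\ge y$ hold? Given a morphic word $x$ over
$\{0,1\}$, does $x\ge y^*$ hold?
\smallskip

In fact the negative instances are not recursively enumerable. So no
effective method for proving $x\not\ge y$ can cover all morphic words.
\smallskip

Part of our argument resembles the method of \cite{BCFR}. A finite automaton sees the
large terms of a linear recurrence sequence only through their residue
classes, and these are ultimately periodic. One can therefore pump along an
arithmetic progression of indices. As in Section~3 of that paper, one then
argues that certain characteristic roots cannot cancel along the
progression. In \cite{BCFR} similar reasoning leads to bounds on an unknown period and
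preperiod. We consider an unknown transducer and obtain exact linear
identities, with weights like those of \cite{EGHZ}.

The new ingredient is a ``staircase'' of blocks of decreasing sizes, which
the transducer has to share between two consecutive output blocks. The place
where it cuts the staircase is an integer, and the identities force this
integer to lie in a prescribed interval. Several staircases give several
integers. They are coupled through the number of steps by which the
transducer runs ahead of its input.

In Section~\ref{sec:crit} we construct the words and prove this criterion.
In Section~\ref{sec:dio} we express the solvability of a Diophantine equation
by intervals of the required kind, adapting a device of D.~Richardson
\cite{Ric}. The two parts are put together in Section~\ref{sec:und}.

\section{A Transducibility Criterion for a Class of Morphic Words}
\label{sec:crit}

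A sequence of finite words $(W_j)_{j\ge0}$ is {\em HD0L} if
$W_j=\varphi(\sigma^j(w))$ for some morphisms $\sigma,\varphi$ and some word
$w$. We begin with three standard facts; for the second one, compare
\cite{SS}. All the constructions are effective.

\begin{lemma}\label{lem:closure}
The termwise concatenation of two HD0L sequences is HD0L. If $(W_j)$ is an
HD0L sequence of nonempty words, then $(W_jW_{j-1}\cdots W_0)_{j\ge0}$ is
HD0L and the infinite word $W_0W_1\cdots$ is morphic.
\end{lemma}

\begin{proof}
For the first claim, use disjoint alphabets. For the other two, add a letter
$z$ with $\varphi(z)=\varphi(w)$ and set $\sigma(z)=\sigma(w)z$, respectively
$\sigma(z)=z\sigma(w)$.
\end{proof}

\begin{lemma}\label{lem:nrat}
Let $u$ be a sequence of integers satisfying
$u(j+k)=c_1u(j+k-1)+\cdots+c_ku(j)$ for all $j\ge0$, with
$c_1,\ldots,c_k\in\mathbb Z$. Let $K>|c_1|+\cdots+|c_k|$ and
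$B>\max_{0\le i<k}|u(i)|$ be integers. Then $BK^j+u(j)\ge K^j$ for all
$j\ge0$, and the sequence of blocks $[BK^j+u(j)]$ is HD0L.
\end{lemma}

\begin{proof}
Take letters $o$ and $b_i^+,b_i^-$ for $0\le i<k$. Let $\sigma(o)=o^K$ and
$\sigma(b_i^\pm)=b_{i+1}^\pm o^{K-1}$ for $i<k-1$. Let
$\sigma(b_{k-1}^\pm)$ consist of $|c_l|$ copies of $b_{k-l}^{\pm\sgn c_l}$
for each $l$ with $c_l\ne0$, padded with letters $o$ to length $K$. Set
$\varphi(o)=0^B$ and $\varphi(b_i^\pm)=0^{B\pm u(i)}$. By induction on $j$,
$$|\varphi(\sigma^j(b_i^\pm))|=BK^j\pm u(i+j).$$
This is at least $K^j$ because $\varphi$ is non-erasing. The final $1$ is
appended by Lemma~\ref{lem:closure}.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\zeta_1,\ldots,\zeta_n$ be distinct complex numbers of modulus greater
than $1$, and let $P_1,\ldots,P_n$ be polynomials. If
$\sum_lP_l(k)\zeta_l^k=O(k)$ as $k\to+\infty$, then all the $P_l$ are zero.
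\end{lemma}

\begin{proof}
The generating series converges in the open unit disc. Its sum is a rational
function having a pole at $1/\zeta_l$ whenever $P_l\ne0$.
\end{proof}

\begin{definition}\label{def:adm}
A finite nonempty set $R$ of Gaussian integers is {\em admissible} if it is
closed under complex conjugation, all its elements have the same modulus
$N>2$, and no quotient of two distinct elements is a root of unity. We let
$V$ be the $\mathbb Q$-vector space of sequences $v:\mathbb Z\to\mathbb Q$ of
the form
\begin{equation}\label{eq:V}
v(j)=\sum_{\rho\in R}(z'_\rho\,j+z_\rho)\rho^j,\qquad
z_\rho,z'_\rho\in\mathbb C.
\end{equation}
These are the rational solutions of the recurrence with characteristic
polynomial $\prod_{\rho\in R}(Z-\rho)^2\in\mathbb Z[Z]$, so $V$ has dimension
$\kappa=2\,\#R$. We call $v$ {\em integral} if $v(j)\in\mathbb Z$ for all
$j\ge0$. For $t\in\mathbb Z$, the shifted sequence $v^{(t)}\in V$ is defined
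by $v^{(t)}(j)=v(j+t)$.
\end{definition}

For the rest of this section, we fix an admissible set $R$ and an integer
$r\ge2$. We fix distinct primes $K_1,\ldots,K_{2r}$, larger than $N$ and
larger than the sum of the absolute values of the coefficients of
$$\chi(Z)=(Z-2)^2\prod_{\rho\in R}(Z-\rho)^2.$$
For each $e\in\{1,\ldots,2r\}$, we are given two linear forms
$\mu_e,\nu_e:V\to\mathbb Q$ and an integral sequence $G_e\in V$.

Choose a basis $v_1,\ldots,v_\kappa$ of $V$ made of integral sequences on
which all the forms $\mu_e,\nu_e$ take integer values. Set $w_{e,0}=0$ and,
for $1\le l\le\kappa$,
$$w_{e,l}(j)=v_l(j)-\bigl(\mu_e(v_l)\,j-\nu_e(v_l)\bigr)2^j,\qquad
w_{e,\kappa+l}=-w_{e,l}.$$
For $j\in\mathbb Z$ and $0\le l\le2\kappa$, define
\begin{align*}
a_{e,l}(j)&=BK_e^j+w_{e,l}(j),\\
f_e(j)&=BK_e^j+j2^j,\\
g_e(j)&=B'K_e^j+G_e(j).
\end{align*}
The sequences $w_{e,l}$, $j2^j$ and $G_e$ all satisfy the recurrence with
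characteristic polynomial $\chi$. We choose the integer $B$ so large that
Lemma~\ref{lem:nrat} applies to all the $a_{e,l}$ and $f_e$, and the integer
$B'$ so large that it applies to all the $g_e$.

\begin{definition}\label{def:words}
For $j\ge0$, $1\le e\le2r$ and $1\le i\le r$, let
$$A_e(j)=\prod_{l=0}^{2\kappa}[a_{e,l}(j)],\qquad
S_i(j)=\prod_{s=0}^{j}[f_{2i-1}(j-s)]\,[f_{2i}(j-s)],$$
$$X_j=\prod_{i=1}^{r}A_{2i-1}(j)\,S_i(j)\,A_{2i}(j),\qquad
Y_j=\prod_{e=1}^{2r}[g_e(j)].$$
We set $x=X_0X_1X_2\cdots$ and $y=Y_0Y_1Y_2\cdots$.

We call $X_j$ the $j$th {\em stage} of $x$ and $S_i(j)$ a {\em staircase}.
The blocks $[a_{e,l}(j)]$, $[f_e(j-s)]$ and $[g_e(j)]$ have {\em type} $e$.
In $X_j$, the block $[a_{e,l}(j)]$ has {\em height} $j$ and occupies the
{\em place} $(a,e,l)$. The block $[f_e(j-s)]$ has height $j-s$ and occupies
the place $(f,e,s)$, which is said to have {\em depth} $s$.
\end{definition}

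\begin{remark}\label{rem:dep}
By Lemmas~\ref{lem:closure} and~\ref{lem:nrat}, the words $x$ and $y$ are
morphic, and presentations of them can be computed from the data. Once $R$,
$r$ and the primes $K_e$ are fixed, $x$ depends only on the forms
$\mu_e,\nu_e$, and $y$ depends only on the sequences $G_e$.
\end{remark}

The next proposition is the main step of the paper.

\begin{proposition}\label{pro:nec}
If $x\ge y$, then there exist $t\in\mathbb Z$ and a bounded family of
nonnegative rational numbers $\alpha_{e,l}$, $\beta_{e,s}$ such that
\begin{equation}\label{eq:id}
g_e(j+t)=\sum_{l=0}^{2\kappa}\alpha_{e,l}\,a_{e,l}(j)
+\sum_{s\ge0}\beta_{e,s}\,f_e(j-s)
\end{equation}
for all $e$ and all $j\in\mathbb Z$, and such that for all $i,s,s'$,
\begin{equation}\label{eq:order}
\beta_{2i-1,s}>0\text{ and }\beta_{2i,s'}>0\ \Longrightarrow\ s\le s'.
\end{equation}
\end{proposition}

The series in \eqref{eq:id} converges absolutely, since
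$\sum_{h<0}|f_e(h)|<+\infty$.

\begin{proof}
Let $T=(Q,q_0,\delta,\lambda)$ satisfy $T(x)=y$. Taking a product with a
counter, we may assume that the state records, modulo $2r$, the number of
$1$'s output so far. Implied constants may depend on $T$, $x$ and $y$. The
word {\em late} means that finitely many initial stages are disregarded.
\medskip

\noindent{\it Step 1: residue classes.}
For a finite word $w$, let $\tau(w)$ be the map sending $q\in Q$ to the pair
formed by $\delta(q,w)$ and the truth value of ``$\lambda(q,w)$ contains a
$1$''. Since $\tau(ww')$ is determined by $\tau(w)$ and $\tau(w')$, we may
view $\tau$ as a morphism onto a finite monoid. In particular
$(\tau(0^n))_{n\ge0}$ is ultimately periodic, say with period $m$.

The sequences $a_{e,l}$ and $f_e$ tend to infinity. They satisfy linear
recurrences with integer coefficients, so they are ultimately periodic modulo
$m$. Hence $\tau([a_{e,l}(j)])$ and $\tau([f_e(j)])$ are ultimately periodic
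in $j$. In a finite monoid, the left partial products and the right partial
products of an ultimately periodic sequence are ultimately periodic.
Therefore so are $\tau(S_i(j))$, $\tau(X_j)$ and $\tau(X_0\cdots X_{j-1})$.

Let $\pi$ be a common period of these sequences. Let $h_0$ exceed their
preperiods and be so large that every block of height at least $h_0$ has size
at least $3\,\#Q$. If a block of $X_j$ has height at least $h_0$, then the
state in which $T$ starts reading it depends only on its place and on $j$
modulo $\pi$. Letting $j$ grow within a residue class, we see that each class
assigns a state to every place, of any depth $s\in\mathbb N$. For a given
class and a given staircase, the states at depth $s+1$ are determined by
those at depth $s$ and by $s$ modulo $\pi$. So they are ultimately periodic
in $s$.
\medskip

\noindent{\it Step 2: weights and labels.}
When $T$ reads zeros from a state $q$, it enters a cycle after fewer than
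$\#Q$ steps. Let the {\em weight} $\wt(q)$ be the length of the output of
this cycle divided by the length of the cycle. The weight of a block of $x$
is that of the state in which $T$ starts reading it.

In a block of height at least $h_0$, the cycle is traversed at least twice.
The distance between consecutive $1$'s of $y$ tends to infinity, so in a late
stage the output of this cycle contains no $1$. Call a late block of $x$
{\em active} if its height is at least $h_0$ and its weight is positive. Its
{\em core} is the word output during the complete turns of the cycle. If the
block has size $n$ and is read from $q$, then its core is a nonempty power of
$0$ of length $\wt(q)n+O(1)$. Apart from its core, if it has one, every late
block outputs $O(1)$ letters.

Each core lies inside a single block of $y$. The type of that block of $y$ is
the {\em label} of the active block. Thanks to the counter, the label is
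determined by $q$. Hence the weight and the label of an active block of $X_j$
depend only on its place and on $j$ modulo $\pi$.
\medskip

\noindent{\it Step 3: groups.}
Whether $T$ outputs a $1$ while reading a late stage $X_j$ depends only on
$j$ modulo $\pi$. Since $y$ contains infinitely many $1$'s, this happens in
at least one of any $\pi$ consecutive late stages. Consider a block $[n]$ of
$y$ of which some letter is output during a late stage $X_j$. At least
$j/\pi-O(1)$ blocks of $y$ precede it, so
\begin{equation}\label{eq:large}
n\ge\eta^j
\end{equation}
for some constant $\eta>1$. Moreover it is output within $\pi+1$ consecutive
stages, which contain $O(j)$ blocks. Hence
\begin{equation}\label{eq:sum}
n=\sum(\text{weight})\times(\text{size})+O(j),
\end{equation}
where the sum is over the active blocks whose cores lie in $[n]$.

By \eqref{eq:large} and \eqref{eq:sum}, every late block of $y$ contains a
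core. So two consecutive cores lie in the same block of $y$ or in adjacent
blocks. In the first case the labels are equal, and in the second case the
label increases by $1$ modulo $2r$. Call {\em group} a maximal sequence of
successive active blocks with the same label, inactive blocks being ignored.
Then the late blocks of $y$ correspond bijectively, and in order, to the late
groups.
\medskip

\noindent{\it Step 4: the groups repeat periodically.}
Fix a class modulo $\pi$ and a staircase. Let $s_0$ and $\pi_0$ be a
preperiod and a period of its states as functions of the depth. We claim that
all its places of positive weight and depth at least $s_0$ have the same
label. Otherwise the label changes within any $\pi_0$ consecutive depths
beyond $s_0$. For large $j$ in the class, the $2\pi_0$ depths ending with
$j-h_0$ then contain a whole group. This group consists of boundedly many
blocks of bounded height, so \eqref{eq:sum} contradicts \eqref{eq:large}.
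This proves the claim.

Let us {\em complete} each late stage $X_j$ by formally giving its staircases
all the depths $s\in\mathbb N$, with the weights and labels assigned by the
class of $j$. The place $(f,e,s)$ is given the formal size $f_e(j-s)$, and it
is counted as active if its weight is positive. By the claim, for large $j$
the new active places of a staircase have the same label as its last genuine
active block. So completion only extends existing groups. It changes the sum
in \eqref{eq:sum} by $O(1)$, since the weights are bounded and
$\sum_{h<h_0}|f_e(h)|<+\infty$.

The pattern of weights and labels in the completed stages is invariant under
$j\mapsto j+\pi$. This translation therefore moves every late group forward
by the same positive number of groups. It preserves labels, so this number is
$2r\pi'$ for some integer $\pi'\ge1$.
\medskip

\noindent{\it Step 5: comparing roots.}
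Fix a late group, corresponding to the block $[g_e(j')]$ of $Y_{j'}$. Its
$k$th translate corresponds to the block of type $e$ of $Y_{j'+k\pi'}$. By
\eqref{eq:sum},
\begin{equation}\label{eq:pump}
g_e(j'+k\pi')=\sum\wt\cdot\,a_{e',l}(j+k\pi)
+\sum\wt\cdot\,f_{e'}(j+k\pi-s)+O(k).
\end{equation}
The sums run over the active places $(a,e',l)$ and $(f,e',s)$ of the
completed group, $j$ being the stage to which the place belongs. The weights
do not depend on $k$. For any bounded sequence $(\beta_s)$ we have
\begin{equation}\label{eq:stair}
\sum_{s\ge0}\beta_sf_{e'}(j-s)=BK_{e'}^j\sum_{s\ge0}\beta_sK_{e'}^{-s}
+2^j\Bigl(j\sum_{s\ge0}\beta_s2^{-s}-\sum_{s\ge0}s\beta_s2^{-s}\Bigr).
\end{equation}
So, apart from the error term, both sides of \eqref{eq:pump} are exponential
polynomials in $k$ whose roots have modulus greater than $1$. By
Lemma~\ref{lem:exp}, they are the same exponential polynomial, and the error
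term is zero.

On the left, the roots are $K_e^{\pi'}$ and some of the $\rho^{\pi'}$. On the
right, the possible roots $K_{e'}^\pi$, $\rho^\pi$ and $2^\pi$ are pairwise
distinct. Since the weights are positive, $K_{e'}^\pi$ occurs exactly when
the group contains a place of type $e'$. Comparing the roots of largest
modulus gives $K_e^{\pi'}=K_{e'}^\pi$ for some $e'$. As the $K_e$ are
distinct primes, $e'=e$ and $\pi'=\pi$. No number $K_{e''}^\pi$ with
$e''\ne e$ is then a root on the left. Hence all the places of the group have
type $e$. In other words, the label of every late active block is its type.
\medskip

\noindent{\it Step 6: alignment.}
From one late active block to the next, the type is thus constant or
increases by $1$ modulo $2r$. Inside a stage, a block can be followed by a
block of smaller type only if they have types $2i$ and $2i-1$ and lie in the
same staircase. Since $2r\ge4$, this is not an increase by $1$ modulo $2r$.
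So the types of the active blocks are non-decreasing within each late stage.

The passage from type $2r$ to type $1$ can therefore occur only at the first
active block of a stage. It occurs $\pi'=\pi$ times in any $\pi$ consecutive
late stages, hence in every late stage. Consequently the active blocks of a
late stage $X_j$ form exactly $2r$ groups, of types $1,\ldots,2r$. They
correspond to the blocks of $Y_{j+t}$, for an integer $t$ independent of $j$.

Fix a class modulo $\pi$, and let $\alpha_{e,l}$ and $\beta_{e,s}$ be the
weights that it assigns to the places $(a,e,l)$ and $(f,e,s)$. The
monotonicity of types gives \eqref{eq:order}. By Step~5, \eqref{eq:id} holds
for all large $j$ in the class. By \eqref{eq:stair}, the difference of its
two sides is an exponential polynomial in $j$ with roots in
$R\cup\{2,K_e\}$. The $\pi$th powers of these roots are distinct, so all its
coefficients vanish by Lemma~\ref{lem:exp}. Thus \eqref{eq:id} holds for all
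$j\in\mathbb Z$.
\end{proof}

We need the converse only for finite sums.

\begin{proposition}\label{pro:suf}
Assume that \eqref{eq:id} and \eqref{eq:order} hold for some
$t\in\mathbb Z$ and some nonnegative rational numbers
$\alpha_{e,l},\beta_{e,s}$, of which only finitely many are nonzero. Then
$x\ge y$.
\end{proposition}

\begin{proof}
By \eqref{eq:order}, there are $n_1,\ldots,n_r\in\mathbb N$ such that
$\beta_{2i-1,s}=0$ for $s>n_i$ and $\beta_{2i,s}=0$ for $s<n_i$. Choose
$s_1\ge\max(|t|,n_1,\ldots,n_r)$ such that $\beta_{e,s}=0$ for all $e$ and
all $s>s_1$.

A finite automaton can keep track of the place of the block that it is
reading, if the depths larger than $s_1$ are identified. Indeed, $A_e(j)$ has
a fixed number of blocks. The staircase $S_i(j)$ ends with its first block of
type $2i$ and size $B$, because $f_{2i}(0)=B<f_{2i}(h)$ for $h\ge1$.

Add to this automaton a register with values in $[0,1)$, initially $0$. On
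reading a $0$ at the place $(a,e,l)$ or $(f,e,s)$, the transducer adds
$\alpha_{e,l}$ or $\beta_{e,s}$ to the register. It outputs as many zeros as
the integer part of the result and keeps the fractional part. The weights
have a common denominator, so the register takes finitely many values. For
each $i$, the transducer outputs a $1$ at the end of the block at the place
$(f,2i-1,n_i)$, and another one at the end of $A_{2i}(j)$.

Start this transducer at the beginning of $X_j$, with $j\ge s_1$. By
\eqref{eq:id} and the choice of the $n_i$, the amounts added before each of
the $2r$ successive $1$'s are the integers $g_1(j+t),\ldots,g_{2r}(j+t)$. So
the register is $0$ whenever a $1$ is output, and $X_j$ is mapped to
$Y_{j+t}$. Finitely many more states replace the prefix
$X_0\cdots X_{s_1-1}$ by $Y_0\cdots Y_{s_1+t-1}$.
\end{proof}

We can now state the criterion. Real intervals $[a,b]$ with $a>b$ are
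understood to be empty.

\begin{theorem}\label{the:crit}
Assume that $\mu_e(G_e^{(t)})>0$ for all $e$ and all $t\in\mathbb Z$, and set
$$\theta_e(t)=\frac{\nu_e(G_e^{(t)})}{\mu_e(G_e^{(t)})},\qquad
I_i(t)=[\theta_{2i-1}(t),\theta_{2i}(t)].$$
\begin{itemize}
\item[(i)] If $x\ge y$, then there is $t\in\mathbb Z$ such that each of
$I_1(t),\ldots,I_r(t)$ contains an integer.
\item[(ii)] If, for infinitely many $t\in\mathbb N$, each of
$I_1(t),\ldots,I_r(t)$ contains an integer and is included in $[0,+\infty)$,
then $x\ge y$.
\end{itemize}
\end{theorem}

\begin{proof}
Using \eqref{eq:stair}, separate in \eqref{eq:id} the terms belonging to the
roots in $R$, to the root $2$ and to the root $K_e$. We find that
\eqref{eq:id} is equivalent to the conjunction of
\begin{gather}
G_e^{(t)}=\sum_{l=1}^{\kappa}(\alpha_{e,l}-\alpha_{e,\kappa+l})\,v_l,
\label{eq:a}\\
\sum_{s\ge0}\beta_{e,s}2^{-s}=\mu_e(G_e^{(t)}),\qquad
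\sum_{s\ge0}s\,\beta_{e,s}2^{-s}=\nu_e(G_e^{(t)}),\label{eq:b}\\
B'K_e^t=B\Bigl(\sum_{l=0}^{2\kappa}\alpha_{e,l}
+\sum_{s\ge0}\beta_{e,s}K_e^{-s}\Bigr).\label{eq:c}
\end{gather}
To obtain \eqref{eq:b} we have used \eqref{eq:a} and the linearity of
$\mu_e$ and $\nu_e$. Condition \eqref{eq:b} says that the numbers
$\beta_{e,s}2^{-s}/\mu_e(G_e^{(t)})$ form a probability distribution on
$\mathbb N$ with mean $\theta_e(t)$.

(i) Apply Proposition~\ref{pro:nec}, and let $n_i$ be the least $s$ with
$\beta_{2i,s}>0$. By \eqref{eq:order}, the distribution of type $2i-1$ is
supported in $[0,n_i]$, while that of type $2i$ is supported in
$[n_i,+\infty)$. Hence $\theta_{2i-1}(t)\le n_i\le\theta_{2i}(t)$.

(ii) Let $t$ be as in the statement. For each $e$, take the distribution with
mean $\theta_e(t)$ supported on
$\{\lfloor\theta_e(t)\rfloor,\lceil\theta_e(t)\rceil\}\subset\mathbb N$. It
defines nonnegative rational numbers $\beta_{e,s}$ satisfying \eqref{eq:b}.
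Since $I_i(t)$ contains an integer, we have
$\lceil\theta_{2i-1}(t)\rceil\le\lfloor\theta_{2i}(t)\rfloor$, which gives
\eqref{eq:order}. For $1\le l\le\kappa$, let $\alpha_{e,l}$ and
$\alpha_{e,\kappa+l}$ be the positive and negative parts of the $l$th
coordinate of $G_e^{(t)}$. Then \eqref{eq:a} holds.

Define $\alpha_{e,0}\in\mathbb Q$ by \eqref{eq:c}. Any fixed linear form
takes on $G_e^{(t)}$ a value which is $O(tN^t)$ as $t\to+\infty$. Moreover
$\sum_s\beta_{e,s}K_e^{-s}\le\mu_e(G_e^{(t)})$. Therefore
$$\alpha_{e,0}=(B'/B)K_e^t+O(tN^t).$$
Since $K_e>N$, this is positive if $t$ is chosen large enough. We conclude by
Proposition~\ref{pro:suf}.
\end{proof}

\begin{example}
Let $R=\{3\}$, $r=2$ and $G_e(j)=3^j$. For $v(j)=(z'j+z)3^j$, set
$\mu_e(v)=z$, $\nu_1(v)=\nu_3(v)=az$ and $\nu_2(v)=\nu_4(v)=bz$. Then
$I_1(t)=I_2(t)=[a,b]$ for all $t$. So $x\ge y$ holds for $(a,b)=(2/3,4/3)$
and fails for $(a,b)=(1/3,2/3)$.
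\end{example}

\section{Linear Recurrence Sequences and Diophantine Equations}
\label{sec:dio}

Theorem~\ref{the:crit} leads us to ask whether, for some $t$, several
intervals simultaneously contain an integer, their endpoints being quotients
of linear recurrence sequences in $t$. We show that such a condition can
express the solvability of any Diophantine equation.

\begin{theorem}\label{the:dio}
Let $r\ge2$ and $d\ge1$. There is an admissible set $R$ with the following
property. Given $P\in\mathbb Z[Z_1,\ldots,Z_r]$ of total degree at most $d$,
one can compute sequences
$$c(t)=\sum_{\rho\in R}c_\rho\,\rho^t,\qquad
u_e(t)=\sum_{\rho\in R}u_{e,\rho}\,\rho^t\quad(1\le e\le2r),$$
with integer coefficients $c_\rho=c_{\bar\rho}$ and
$u_{e,\rho}=u_{e,\bar\rho}$, such that $c(t)>0$ for all $t\in\mathbb Z$ and
the intervals
$$J_i(t)=\bigl[u_{2i-1}(t)/c(t),\ u_{2i}(t)/c(t)\bigr]\qquad(1\le i\le r)$$
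satisfy the following two conditions.
\begin{itemize}
\item[(i)] If for some $t\in\mathbb Z$ each $J_i(t)$ contains an integer,
then $P$ has a zero in positive integers.
\item[(ii)] If $P$ has a zero in positive integers, then for infinitely many
$t\in\mathbb N$ each $J_i(t)$ contains an integer and is included in
$[0,+\infty)$.
\end{itemize}
\end{theorem}

The proof combines two known devices. Following Richardson \cite{Ric}, we
replace an integer zero by a real point which is close to an integer point
and at which $P$ is small. Following J.~Ouaknine and J.~Worrell \cite{OW}, we
sample real points densely by means of powers of Gaussian primes.

\begin{proof}
Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. Set
$$C=2+2^{d+1}rd\,\|P\|,\qquad H=C\,(Z_1\cdots Z_r)^d,\qquad
E=\frac{1-4P^2}{H}.$$
Call $\xi\in[1,+\infty)^r$ {\em good} if there is $n\in\mathbb Z^r$ such that
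$|n_i-\xi_i|\le E(\xi)$ for all $i$.

Suppose that $\xi$ is good, with witness $n$. Then $E(\xi)\ge0$, so
$$|P(\xi)|\le1/2\quad\text{and}\quad E(\xi)\le1/H(\xi)\le1/2.$$
In particular $\xi_i-E(\xi)>0$, and the $n_i$ are positive. Let
$M=\xi_1\cdots\xi_r\ge1$. On the segment joining $\xi$ to $n$, all
coordinates lie in $[0,2M]$, so each partial derivative of $P$ is at most
$d\|P\|(2M)^d$ in absolute value. By the mean value theorem,
$$|P(n)-P(\xi)|\le\frac{rd\,\|P\|\,(2M)^d}{CM^d}<\frac12.$$
Hence $|P(n)|<1$, that is, $P(n)=0$. Conversely, if $n$ is a zero of $P$ in
positive integers, then $E(n)>0$. By continuity, all points of
$[1,+\infty)^r$ close enough to $n$ are good.
\medskip

Choose distinct primes $p_1,\ldots,p_r$ congruent to $1$ modulo $4$. Write
$p_i=\gamma_i\bar\gamma_i$ with $\gamma_i$ a Gaussian prime, and set
$\omega_i=\gamma_i/\bar\gamma_i$. The $2r$ Gaussian primes
$\gamma_i,\bar\gamma_i$ are pairwise non-associate. By unique factorization,
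$\omega_1^{k_1}\cdots\omega_r^{k_r}$ is a root of unity only if all the
integers $k_i$ are zero. In particular $\omega_i^t\ne-1$, and we can define
$$\xi_i(t)=\frac{4}{2+\omega_i^t+\omega_i^{-t}}\in[1,+\infty)
\qquad(t\in\mathbb Z).$$
By Kronecker's theorem, for every $t_0$ the points
$(\omega_1^t,\ldots,\omega_r^t)$ with $t\ge t_0$ are dense in the
$r$-dimensional torus. So every nonempty relatively open subset of
$[1,+\infty)^r$ contains $\xi(t)=(\xi_1(t),\ldots,\xi_r(t))$ for infinitely
many $t\in\mathbb N$.

Let $N=(p_1\cdots p_r)^{2d}$ and
$$R=\{N\omega_1^{k_1}\cdots\omega_r^{k_r}\ :\
k_i\in\mathbb Z,\ |k_i|\le2d\}.$$
Since $p_i^{2d}\omega_i^k=\gamma_i^{2d+k}\bar\gamma_i^{2d-k}$, the elements
of $R$ are Gaussian integers. The set $R$ is admissible and does not depend
on $P$. For an integer polynomial $F$ of degree at most $2d$ in each
variable, set
$$\widehat F(t)=F(\xi(t))\;N^t\prod_{i=1}^r(2+\omega_i^t+\omega_i^{-t})^{2d}.$$
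This is $N^t$ times an integer polynomial in the quantities
$\omega_i^t+\omega_i^{-t}$. Expanding it gives
$\widehat F(t)=\sum_{\rho\in R}F_\rho\,\rho^t$ with computable integers
$F_\rho=F_{\bar\rho}$.

We take $c=\widehat H$ and $u_e=\widehat{F_e}$, where
$$F_{2i-1}=Z_iH-(1-4P^2),\qquad F_{2i}=Z_iH+(1-4P^2).$$
Then $c(t)>0$, and the endpoints of $J_i(t)$ are $\xi_i(t)\mp E(\xi(t))$. So
all the $J_i(t)$ contain an integer if and only if $\xi(t)$ is good, and in
that case they are included in $[0,+\infty)$. Both assertions follow.
\end{proof}

\section{An Undecidability Result for Morphic Words}\label{sec:und}

We use the Davis--Putnam--Robinson--Matiyasevich theorem in the following
form \cite{Mat}. For every recursively enumerable set
$\mathcal H\subseteq\mathbb N$, there is an integer polynomial
$U(n,Z_1,\ldots,Z_r)$ such that $n\in\mathcal H$ if and only if
$U(n,Z_1,\ldots,Z_r)=0$ has a solution in positive integers.

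\begin{theorem}\label{the:main}
There exist morphic words $x^*$ and $y^*$ over $\{0,1\}$ such that the
following two problems are undecidable.
\begin{itemize}
\item[(a)] Given a morphic word $y$ over $\{0,1\}$, does $x^*\ge y$ hold?
\item[(b)] Given a morphic word $x$ over $\{0,1\}$, does $x\ge y^*$ hold?
\end{itemize}
More precisely, the halting problem is many-one reducible to each of them.
In particular, their negative instances are not recursively enumerable.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the halting set and let $U$ be as above. Adding a dummy
variable if necessary, we assume that $r\ge2$. Let $d\ge1$ bound the total
degree of $U$. Let $R$ be given by Theorem~\ref{the:dio}, and fix the primes
$K_e$ as in Section~\ref{sec:crit}. Given $n\in\mathbb N$, compute the
sequences $c$ and $u_e$ associated with $P=U(n,Z_1,\ldots,Z_r)$. They are
integral elements of $V$.

For $v\in V$, the coefficients $z_\rho,z'_\rho$ in \eqref{eq:V} are unique.
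They lie in $\mathbb Q(\sqrt{-1})$ and can be computed from initial values of
$v$ by solving a linear system. By uniqueness, conjugate roots have conjugate
coefficients. Hence the linear forms used below take rational values. We make
two different choices of data in Definition~\ref{def:words}.
\smallskip

(a) For every $e$, let
$$\mu_e(v)=\sum_{\rho\in R}z'_\rho,\qquad
\nu_e(v)=\sum_{\rho\in R}z_\rho,\qquad G_e(j)=j\,c(j)+u_e(j).$$
The forms do not depend on $n$. By Remark~\ref{rem:dep}, we obtain a fixed
morphic word $x^*$ and a morphic word $y_n$ whose presentation is computable
from $n$. The coefficients of $G_e^{(t)}$ are $z'_\rho=c_\rho\rho^t$ and
$z_\rho=(tc_\rho+u_{e,\rho})\rho^t$. Therefore
$$\mu_e(G_e^{(t)})=c(t)>0,\qquad \nu_e(G_e^{(t)})=t\,c(t)+u_e(t),$$
and $I_i(t)=t+J_i(t)$. This interval contains an integer if and only if
$J_i(t)$ does. For $t\ge0$, it is included in $[0,+\infty)$ whenever $J_i(t)$
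is. By Theorems~\ref{the:crit} and~\ref{the:dio}, we have $x^*\ge y_n$ if and
only if $n\in\mathcal H$.
\smallskip

(b) For every $e$, let
$$\mu_e(v)=\sum_{\rho\in R}c_\rho z_\rho,\qquad
\nu_e(v)=\sum_{\rho\in R}u_{e,\rho}z_\rho,\qquad
G_e(j)=\sum_{\rho\in R}\rho^j.$$
Now the $G_e$ do not depend on $n$. We obtain a fixed morphic word $y^*$ and
a morphic word $x_n$ whose presentation is computable from $n$. The
coefficients of $G_e^{(t)}$ are $z'_\rho=0$ and $z_\rho=\rho^t$. So
$\mu_e(G_e^{(t)})=c(t)>0$, $\nu_e(G_e^{(t)})=u_e(t)$ and $I_i(t)=J_i(t)$. By
the same two theorems, we have $x_n\ge y^*$ if and only if $n\in\mathcal H$.
\end{proof}

The procedures of \cite{Hon,BCFR} compute a bound on the period and the
preperiod, and then test the finitely many candidates. Already the first of
these steps has no analogue here. Let the {\em size} of a transducer be its
number of states plus the total length of the words $\lambda(q,a)$.

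\begin{corollary}
No computable function of the presentations of two binary morphic words $x$
and $y$ bounds, whenever $x\ge y$, the least size of a transducer mapping $x$
to $y$.
\end{corollary}

\begin{proof}
For a given transducer $T$, the set of inputs with infinite image is accepted
by a B\"uchi automaton. It is decidable whether a given B\"uchi automaton
accepts a given morphic word \cite{CT}. So we can decide whether $T(x)$ is
infinite. If it is, and if it differs from $y$, we eventually find a
mismatch. Thus the condition $T(x)\ne y$ is semi-decidable. A computable
bound would leave finitely many transducers to examine, and $x\not\ge y$
would be semi-decidable. This contradicts Theorem~\ref{the:main}.
\end{proof}

\begin{remark}
The binary morphic words are exactly the characteristic words of the sets of
integers recognizable in some abstract numeration system, and the translation
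is effective \cite{RM}. So one cannot decide whether one such set can be
transduced to another, although one can decide whether such a set is
ultimately periodic.
\end{remark}

\begin{remark}
Our construction uses several growth rates, non-primitive morphisms and
erasing transducers. It does not settle the restrictions of Problem~\ref{pb}
to automatic, purely morphic or uniformly recurrent words. Nor does it settle
whether one can decide that two morphic words have the same degree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCFR} J.~Bell, E.~Charlier, A.~S.~Fraenkel, M.~Rigo, A decision
problem for ultimately periodic sets in non-standard numeration systems,
{\em Internat. J. Algebra Comput.} {\bf 19} (2009), 809--839.

\bibitem{BGKPV} V.~Berth\'e, H.~Goulet-Ouellet, T.~Karimov, D.~Perrin,
M.~Vahanwala, Preservation theorems for transducer outputs,
arXiv:2606.30013 (2026).

\bibitem{CT} O.~Carton, W.~Thomas, The monadic theory of morphic infinite
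words and generalizations, {\em Inform. and Comput.} {\bf 176} (2002),
51--65.

\bibitem{Dek} F.~M.~Dekking, Iteration of maps by an automaton,
{\em Discrete Math.} {\bf 126} (1994), 81--86.

\bibitem{Dur} F.~Durand, Decidability of the HD0L ultimate periodicity
problem, {\em RAIRO Theor. Inform. Appl.} {\bf 47} (2013), 201--214.

\bibitem{EGHZ} J.~Endrullis, C.~Grabmayer, D.~Hendriks, H.~Zantema, The
degree of squares is an atom, {\em WORDS 2015}, Lect. Notes in Comput. Sci.
{\bf 9304} (2015), 109--121. Extended version: arXiv:1506.00884.

\bibitem{EH} J.~Endrullis, D.~Hendriks, On periodically iterated morphisms,
arXiv:1207.2336 (2012).

\bibitem{EHK} J.~Endrullis, D.~Hendriks, J.~W.~Klop, Degrees of streams,
{\em Integers} {\bf 11B} (2011), A6.

\bibitem{EKKS} J.~Endrullis, J.~Karhum\"aki, J.~W.~Klop, A.~Saarela, Degrees
of infinite words, polynomials and atoms, {\em Internat. J. Found. Comput.
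Sci.} {\bf 29} (2018), 825--843.

\bibitem{EKB} J.~Endrullis, J.~W.~Klop, R.~Bakhshi, Transducer degrees:
atoms, infima and suprema, {\em Acta Inform.} {\bf 57} (2020), 727--758.

\bibitem{EKSW} J.~Endrullis, J.~W.~Klop, A.~Saarela, M.~Whiteland, Degrees of
transducibility, {\em WORDS 2015}, Lect. Notes in Comput. Sci. {\bf 9304}
(2015), 1--13.

\bibitem{Hon} J.~Honkala, A decision method for the recognizability of sets
defined by number systems, {\em RAIRO Theor. Inform. Appl.} {\bf 20} (1986),
395--403.

\bibitem{Kau} N.~Kaufmann, A diamond structure in the transducer hierarchy,
arXiv:2111.05481 (2021).

\bibitem{Mat} Yu.~V.~Matiyasevich, {\em Hilbert's Tenth Problem}, MIT Press,
1993.

\bibitem{Mit} I.~Mitrofanov, A proof for the decidability of HD0L ultimate
periodicity, arXiv:1110.4780 (2011).

\bibitem{OW} J.~Ouaknine, J.~Worrell, Ultimate positivity is decidable for
simple linear recurrence sequences, {\em ICALP 2014}, Lect. Notes in Comput.
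Sci. {\bf 8573} (2014), 330--341.

\bibitem{Ric} D.~Richardson, Some undecidable problems involving elementary
functions of a real variable, {\em J. Symbolic Logic} {\bf 33} (1968),
514--520.

\bibitem{RM} M.~Rigo, A.~Maes, More on generalized automatic sequences,
{\em J. Autom. Lang. Comb.} {\bf 7} (2002), 351--376.

\bibitem{SS} A.~Salomaa, M.~Soittola, {\em Automata-Theoretic Aspects of
Formal Power Series}, Springer, 1978.

\bibitem{STEM} D.~Sprunger, W.~Tune, J.~Endrullis, L.~S.~Moss, Eigenvalues
and transduction of morphic sequences: extended version, arXiv:1406.1754
(2014).

\end{thebibliography}

\end{document}
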